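\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Grad}{Grad}

\begin{document}
\title{Higher order Yang-Mills flow without blowup analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelleher's theorem on the gradient flow of $\int|\N^kF|^2$. Smooth solutions exist for all time in dimensions below $2(k+2)$, and in dimension $2(k+2)$ a finite time singularity forces the curvature to concentrate in $L^{k+2}$. One global integral inequality and the Sobolev inequality for $W^{1,1}$ replace the local smoothing estimates, Coulomb gauges and blowup limits of the earlier proof. Concentration is shown to occur at every time near the singular time. As in the original argument, the concentration points are located along sequences of times.
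\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

Fix a closed Riemannian manifold $(M,g)$ of dimension $n\ge2$, a vector bundle $E\to M$ with metric $h$, and an integer $k\ge0$. For a connection $\N$ with curvature $F$, the \emph{Yang-Mills $k$-energy} and the \emph{Yang-Mills $k$-flow} are
\[
\YM_k(\N):=\tfrac12\int_M|\N^kF|^2\,dV_g,\qquad \frac{\del\N_t}{\del t}=-\Grad\YM_k(\N_t).
\]
The case $k=0$ is the Yang-Mills flow, which goes back to Atiyah and Bott \cite{AB} and Donaldson \cite{Don}. R\aa de \cite{Rade} proved that it exists for all time and converges when $n=2,3$. For $n=4$, Struwe \cite{Struwe} showed that a finite time singularity must concentrate energy, and Waldron \cite{Waldron} later excluded such singularities.

For general $k$ the energy is scale invariant when $n=2(k+2)$. Kelleher \cite{Kel} introduced these flows and proved long time existence below this dimension and a concentration criterion in it. Her proof first derives local smoothing estimates with bump functions. It then constructs a blowup limit, using Uhlenbeck's Coulomb gauges, gauge patching and a diagonal argument. Uniqueness requires a further parabolic system, for gauge transformations. Saratchandran \cite{Sar} and Zhang \cite{Zhang} also rely on local estimates and blowup for coupled versions of the flow.

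None of these steps is needed. For $m\ge0$ and $N=m+k+1$, a count of weights gives, in every dimension,
\begin{equation}\label{eq:main}
\frac{d}{dt}\int_M|\N^mF|^2+\int_M|\N^NF|^2\le C+C\int_M|F|^{N+2}.
\end{equation}
If $|F|^{n/2}$ has small integral on all balls of some radius, the $W^{1,1}$ Sobolev inequality absorbs the last term into the left side, and the flow continues. Both the subcritical and the critical statements follow from this.

The tools have well known sources. Absorbing a nonlinearity under small concentration, and propagating the smallness by continuity, is the method of Struwe \cite{Struwe} and of Kuwert and Sch\"atzle \cite{KS}. Mantegazza \cite{Man} treats subcritical flows of hypersurfaces by global integral estimates, and the interpolation inequality we use is Hamilton's \cite{Ham}. For $k=0$, gauge covariant integral estimates appear in Oh and Tataru \cite{OT}, and Casey, Chan and Hong \cite{CCH} derive the $L^{n/2}$ continuation criterion for $n\geq4$ by Moser iteration. Short time existence uses the trick of DeTurck \cite{DeT} and Donaldson \cite{Don}. For uniqueness we adapt Kotschwar's idea \cite{Kot} of controlling the term that spoils parabolicity by an ordinary differential equation. Our contribution is to arrange these tools so that no localized derivative estimate and no compactness theorem for connections enters the proof of Theorem A.

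\subsection{Main results and outline}

\begin{thmA}
Let $\N_0$ be a smooth metric connection on $E$. The Yang-Mills $k$-flow has a unique smooth solution starting at $\N_0$, on a maximal interval $[0,T)$.
\begin{enumerate}
\item[(S)] (Subcritical) If $2\le n<2(k+2)$, then $T=\infty$.
\item[(C)] (Critical) If $n=2(k+2)$, there is $\epsilon>0$, depending only on $(M,g)$, $k$ and the rank of $E$, with the following property. If $T<\infty$, then $\|F_t\|_{L^\infty}\to\infty$ as $t\nearrow T$, and for each $r>0$
\begin{equation}\label{eq:alltimes}
\sup_{x\in M}\int_{B_r(x)}|F_t|^{k+2}>\epsilon\quad\text{for all $t$ sufficiently close to $T$.}
\end{equation}
Every sequence of times increasing to $T$ has a subsequence $t_i$ for which some $x\in M$ satisfies
\begin{equation}\label{eq:point}
\lim_{i\to\infty}\int_{B_r(x)}|F_{t_i}|^{k+2}\ge\epsilon\quad\text{for all }r>0.
\end{equation}
Along any one sequence $t_i\nearrow T$, only finitely many points satisfy \eqref{eq:point}.
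\end{enumerate}
\end{thmA}

\begin{rmk}\label{rmk:lim}
This is \cite[Theorem A]{Kel}, except that the limit in \eqref{eq:point} is printed there as $\lim_{t\nearrow T}$. The argument in \cite[\S4]{Kel} gives the lower bound only at the times of one blowup sequence, and does not show that the unrestricted limit exists. We prove the sequential statement starting from any sequence, with $\epsilon$ independent of the solution, together with the stronger all-time statement \eqref{eq:alltimes}. The finiteness assertion holds exactly as printed there, since a limit as $t\nearrow T$ is a limit along every sequence.

We do \emph{not} prove that the unrestricted limit exists, nor, for $k\ge1$, that $x$ can be chosen independently of the sequence. See Remark \ref{rmk:k0}.
\end{rmk}

The same estimates apply to the regularized energy $\rho\,\YM_k+\YM_0$.

\begin{thmB}
Let $2\le n<2(k+2)$ and $\rho>0$. From any smooth metric connection, the negative gradient flow of $\rho\,\YM_k+\YM_0$ exists for all time and converges in $C^\infty$ to a critical point.
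\end{thmB}

Kelleher \cite[Theorem B]{Kel} proves convergence along a sequence and points to the \L ojasiewicz-Simon inequality for full convergence. We carry this out in \S\ref{ss:ext}, which the proof of Theorem A does not use.

The evolution equations are computed in \S\ref{s:prelim}. In \S\ref{s:exist} we prove short time existence, the inequality \eqref{eq:main} and the continuation criterion. Theorems A and B are deduced in \S\ref{s:long}. The appendix proves the two inequalities for tensors that we need and states the results quoted for Theorem B.

\subsection{Notation and conventions}

Connections are smooth, compatible with $h$, and coupled to the Levi-Civita connection. We write $\Ad E$ for the bundle of skew endomorphisms, $D$ for the exterior covariant derivative, $\N^i$ for the $i$-fold covariant derivative, and $\N^*,D^*$ for the formal adjoints. Forms carry their usual inner product; another normalization only rescales time. The $L^2$ pairing is $(\cdot,\cdot)$, the $L^p$ norm is $\|\cdot\|_p$, and $S*S'$ is any bilinear contraction formed with the metrics. A gauge transformation acts by $\sigma^*\N=\sigma^{-1}\circ\N\circ\sigma$. Constants in \S\ref{ss:est} and \S\ref{ss:analysis} do not depend on the connection.

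A \emph{monomial} of \emph{degree} $d\ge1$ is an expression $R*\N^{i_1}F*\dots*\N^{i_d}F$, where $R$ is a tensor determined by $g$. Its \emph{weight} is $\sum_j(i_j+2)$. The symbol $P_w$ stands for any finite sum of monomials, each of which has either weight less than $w$, or weight $w$ and degree at least $2$. Thus $\N P_w=P_{w+1}$. By the Ricci identity $[\N,\N]S=\Rm*S+F*S$, reordering the derivatives in $\N^iF$ changes it by a $P_{i+2}$.

\section{Preliminary computations}\label{s:prelim}
\subsection{General variations}

\begin{lemma}\label{lem:var}
For a family of connections with $\del_t\N=a$,
\begin{equation}\label{eq:var}
\del_t\N^mF=\N^mDa+\sum_{i+j=m-1}\N^ia*\N^jF .
\end{equation}
The gradient $G:=\Grad\YM_k$ satisfies
\begin{equation}\label{eq:G}
G=D^*(\N^*)^k\N^kF+P_{2k+3},\qquad G(\sigma^*\N)=\sigma^{-1}G(\N)\sigma,\qquad D^*G=0 .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:var} follows by induction from $\del_tF=Da$ and $\del_t\N S=\N\del_tS+a*S$. Take $m=k$, pair with $\N^kF$, and integrate by parts. The sum contributes contractions of $\N^i(\N^jF*\N^kF)$, which have degree $2$ and weight $2k+3$. This gives the formula for $G$. The other two identities express the gauge invariance of $\YM_k$: differentiating along $(e^{s\phi})^*\N$ gives $(G,D\phi)=0$ for every section $\phi$ of $\Ad E$.
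\end{proof}

\subsection{Flow specific variations}

\begin{lemma}\label{lem:evol}
Along the flow, $\del_t\N^mF=-(\N^*)^{k+1}\N^{k+1}\N^mF+P_{m+2k+4}$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Put $a=-G$ in \eqref{eq:var}. Everything is a $P_{m+2k+4}$ except $-\N^mDD^*(\N^*)^k\N^kF$, in which we may reorder derivatives. Move $DD^*$ next to $F$. Since $DF=0$, the Weitzenb\"ock formula gives $DD^*F=\N^*\N F+P_4$. Now reorder once more.
\end{proof}

\section{Existence and regularity results}\label{s:exist}
\subsection{Short time existence}\label{ss:short}

Fix $\N_0$ and write $\N=\N_0+a$, $\Lambda=\N_0^*\N_0$ and $\psi(a)=\Lambda^kD_0^*a$. Call an expression \emph{lower order} if it is a polynomial in $a,\N_0a,\dots,\N_0^{2k+1}a$ with smooth coefficients. Since $F=F_0+D_0a+a*a$, up to lower order terms $G(\N_0+a)$ is $\Lambda^kD_0^*D_0a$ and $D_0\psi(a)$ is $\Lambda^kD_0D_0^*a$. By the Weitzenb\"ock formula,
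\begin{equation}\label{eq:split}
G(\N_0+a)+D_0\psi(a)=\Lambda^{k+1}a-Q(a),\qquad Q\text{ lower order}.
\end{equation}

Give $H^s$ the norm $\|(1+\Lambda)^{s/2}\cdot\|_2$, and let $Z^s=C([0,\tau],H^s)$ with $\tau\le1$. The solution of $\del_tu+\Lambda^{k+1}u=f$ with $u(0)=0$ is $Kf(t)=\int_0^te^{-(t-t')\Lambda^{k+1}}f(t')\,dt'$. By the spectral theorem, $e^{-t\Lambda^{k+1}}\colon H^s\to H^{s+\beta}$ has norm at most $Ct^{-\beta/(2k+2)}$ for $0<t\le1$ and $\beta\geq0$. Hence
\begin{equation}\label{eq:duhamel}
\|Kf\|_{Z^{s+\beta}}\le C\tau^{1-\beta/(2k+2)}\|f\|_{Z^s},\qquad 0\le\beta<2k+2 .
\end{equation}

\begin{prop}\label{prop:short}
The flow has a smooth solution starting at $\N_0$ on some interval $[0,\tau]$. Two smooth solutions starting at $\N_0$ agree wherever both are defined.
\end{prop}

\begin{proof}
\textbf{Existence.} The expression $\widetilde Q(a)=Q(a)-[a,\psi(a)]$ is lower order. For $s>\frac n2+2k+1$ the space $H^{s-2k-1}$ is an algebra, so $\widetilde Q\colon H^s\to H^{s-2k-1}$ is Lipschitz on bounded sets. By \eqref{eq:duhamel} with $\beta=2k+1$, the map $a\mapsto K\widetilde Q(a)$ is a contraction of the unit ball of $Z^s$ when $\tau$ is small. Its fixed point gains half a derivative each time we apply \eqref{eq:duhamel} with $\beta=2k+\frac32$. It therefore lies in every $Z^s$, and the equation makes it smooth in $t$ as well.

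By \eqref{eq:split}, $\N=\N_0+a$ solves $\del_t\N=-G(\N)-D\psi(a)$. Solve the linear ordinary differential equation $\del_t\sigma=\psi(a)\sigma$ with $\sigma(0)=\Id$. As $\psi(a)$ is skew, $\sigma$ preserves $h$, and
\[
\del_t(\sigma^*\N)=\sigma^{-1}\big(\del_t\N+D\psi(a)\big)\sigma=-G(\sigma^*\N).
\]

\textbf{Uniqueness.} Let $\N_0+a_1$ and $\N_0+a_2$ be solutions, with exterior derivatives $D_1$ and $D_2$. Put $b=a_1-a_2$ and $c=D_2^*b$. Both vanish at $t=0$. By \eqref{eq:G} we have $D_j^*\dot a_j=0$, so
\[
\del_tc=(D_2^*-D_1^*)\dot a_1+\dot a_2*b=\dot a_1*b+\dot a_2*b .
\]
Subtracting the two instances of \eqref{eq:split}, and using $D_0^*b=c+a_2*b$, gives
\[
\del_tb+\Lambda^{k+1}b=Bb+D_0\Lambda^kc ,
\]
where $B$ is a linear differential operator of order at most $2k+1$ with smooth coefficients. In the norm of $Z^{2k+1}$, the first equation yields $\|c\|\le C\tau\|b\|$. The second, with \eqref{eq:duhamel}, yields $\|b\|\le C\tau^{1/(2k+2)}(\|b\|+\|c\|)$. Here $C$ is independent of small $\tau$, so $b=0$ for a short time. The argument can be restarted at any time at which the solutions agree.
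\end{proof}

\subsection{Integral estimates}\label{ss:est}

Fix $m\ge0$ and set
\[
N=m+k+1,\qquad p_i=\frac{2N+4}{i+2},\qquad X_i=\int_M|\N^iF|^{p_i}\qquad(0\le i\le N).
\]
The exponents are chosen so that every integrand has weight $2N+4$. In particular $X_0=\int|F|^{N+2}$ and $X_N=\|\N^NF\|_2^2$. Since $p_i\ge2$ and $1/p_i$ is affine in $i$, Lemma \ref{lem:interp} gives
\begin{equation}\label{eq:X}
X_i\le\delta X_N+C_\delta X_0\qquad(0<i<N,\ \delta>0).
\end{equation}

\begin{prop}\label{prop:main}
Along the flow, $\frac{d}{dt}\|\N^mF\|_2^2+X_N\le C(1+X_0)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:evol},
\[
\tfrac12\tfrac{d}{dt}\|\N^mF\|_2^2+X_N=I:=(P_{m+2k+4},\N^mF).
\]
The integrand of $I$ is a sum of monomials of weight at most $2N+4$, and those of weight exactly $2N+4$ have degree at least $3$. Integration by parts preserves this property.

If one factor of a monomial is $\N^iF$ with $i>N$, each other factor carries at most $2N-i<N$ derivatives. We can then move a derivative off $\N^iF$ without raising any other order above $N$. Repeating this, we may assume that all orders are at most $N$. At most one factor then has order $N$, since two would form a monomial of weight $2N+4$ and degree $2$.

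Let $u=1+\sum_{i<N}|\N^iF|^{1/(i+2)}$, so that $u\geq1$ and $|\N^iF|\le u^{i+2}$ for $i<N$. Each monomial is bounded by $Cu^{2N+4}$ or by $Cu^{N+2}|\N^NF|$. By Young's inequality and \eqref{eq:X},
\[
|I|\le\tfrac14X_N+C\int_Mu^{2N+4}\le\tfrac14X_N+C\Big(1+\sum_{i<N}X_i\Big)\le\tfrac12X_N+C(1+X_0).\qedhere
\]
\end{proof}

The dimension enters through the \emph{concentration function}
\[
\omega(r):=\sup_{x\in M}\int_{B_r(x)}|F|^{n/2}.
\]
Along the flow we write $\omega_t(r)$, which is continuous in $t$.

\begin{lemma}\label{lem:absorb}
For every connection and every $r>0$, we have $X_0\le C\,\omega(r)^{1/n}(X_0+X_N+C_r)$, with $C$ independent of $r$.
\end{lemma}

\begin{proof}
Let $v=|F|^{N+3/2}$, and let $\{\chi_\alpha\}$ be a finite partition of unity subordinate to balls of radius $r$. H\"older's inequality and the embedding $W^{1,1}(M)\subset L^{n/(n-1)}(M)$ give
\[
X_0=\sum_\alpha\int_M|F|^{1/2}\chi_\alpha v\le\omega(r)^{1/n}\sum_\alpha\|\chi_\alpha v\|_{n/(n-1)}\le C\,\omega(r)^{1/n}\int_M\big(|\N v|+C_rv\big).
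\]
The constant in front of $|\N v|$ is independent of $r$ because $\sum\chi_\alpha=1$. By Young's inequality,
\[
|\N v|\le C|F|^{N+1/2}|\N F|\le C\big(|F|^{N+2}+|\N F|^{p_1}\big),\qquad C_rv\le|F|^{N+2}+C_r'.
\]
Finally $X_1\le X_N+CX_0$, trivially if $N=1$ and by \eqref{eq:X} otherwise.
\end{proof}

If $\omega(r)$ is small, the lemma bounds $X_0$ by a small multiple of $X_N+C_r$. Inserting this into Proposition \ref{prop:main} gives the following.

\begin{cor}\label{cor:small}
For each $m$ there is $\epsilon_m>0$, independent of $r$, such that at every time with $\omega_t(r)\le\epsilon_m$,
\[
\tfrac{d}{dt}\|\N^mF\|_2^2+\tfrac12(X_0+X_N)\le C_r .
\]
\end{cor}

\subsection{Long time existence obstruction}

\begin{lemma}\label{lem:limit}
Let $\N_t$ solve the flow on $[0,T)$, where $T\le\infty$. If $\int_0^T\|\N^mG\|_\infty\,dt<\infty$ for every $m$, then $\N_t$ converges in $C^\infty$ as $t\nearrow T$.
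\end{lemma}

\begin{proof}
Let $a=\N_t-\N_0$. Since $\N_0S=\N S+a*S$, the tensor $\del_t\N_0^ma=-\N_0^mG$ is linear in $G,\dots,\N^mG$, with coefficients polynomial in the $\N_0^ia$ with $i<m$. By induction on $m$ these coefficients are bounded. Hence $\|\del_t\N_0^ma\|_\infty$ is integrable in time, and $\N_0^ma$ is bounded and converges uniformly.
\end{proof}

\begin{thm}\label{thm:crit}
Put $\epsilon_*=\min\{\epsilon_0,\dots,\epsilon_n\}$. Let $\N_t$ solve the flow on $[0,T)$ with $T<\infty$, and suppose that $\omega_t(r)\le\epsilon_*$ for some $r>0$ and all $t$ close to $T$. Then the solution extends beyond $T$.
\end{thm}

\begin{proof}
Corollary \ref{cor:small} bounds $\|\N^mF\|_2$ on $[0,T)$ for $m\le n$, so $F$ is uniformly bounded by Lemma \ref{lem:sob}. Proposition \ref{prop:main} then bounds $\|\N^mF\|_2$ for every $m$. By Lemma \ref{lem:sob} all $\N^mF$, and hence all $\N^mG$, are uniformly bounded. Lemma \ref{lem:limit} provides a smooth limit $\N_T$, from which we restart the flow. The join is smooth because the equation expresses all time derivatives in terms of spatial ones.
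\end{proof}

\section{Long time existence results}\label{s:long}

Proposition \ref{prop:short} gives a unique solution on a maximal interval $[0,T)$.

\begin{lemma}\label{lem:energy}
If $n\le2(k+2)$ and $T<\infty$, then $\int_0^T\|G\|_2^2\,dt\le\YM_k(\N_0)$ and $\sup_{t<T}\|F\|_{k+2}<\infty$.
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}\YM_k=-\|G\|_2^2$. This gives the first claim, and also the second if $k=0$. For $k\ge1$, let $y=\|F\|_2^2+\YM_k$. Lemma \ref{lem:interp}, with all exponents equal to $2$, gives $\|\N^jF\|_2^2\le Cy$ for $j\le k$. Therefore
\[
y'=-2(G,D^*F)-\|G\|_2^2\le\|D^*F\|_2^2\le Cy,
\]
and $y$ is bounded on $[0,T)$. Since $\frac12-\frac1{k+2}=\frac{k}{2(k+2)}\le\frac kn$, Lemma \ref{lem:sob} gives $\|F\|_{k+2}^2\le Cy$.
\end{proof}

\begin{proof}[Proof of Theorem A (S)]
Suppose $T<\infty$. As $k+2>n/2$, Lemma \ref{lem:energy} and H\"older's inequality show that $\omega_t(r)\to0$ as $r\to0$, uniformly in $t<T$. By Theorem \ref{thm:crit} the solution extends, a contradiction.
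\end{proof}

\begin{proof}[Proof of Theorem A (C)]
Now $n/2=k+2$. Let $\epsilon=\epsilon_*/2$ and suppose $T<\infty$. If \eqref{eq:alltimes} fails at some radius $2r$, there are times $t_0$ arbitrarily close to $T$ with $\omega_{t_0}(2r)\le\epsilon$. We show that this smallness persists.

Let $[t_0,t_1]\subset[0,T)$ be an interval on which $\omega_t(r)\le2\epsilon$. Integrating Corollary \ref{cor:small} with $m=k$ and $N=2k+1$ gives
\begin{equation}\label{eq:spacetime}
\int_{t_0}^{t_1}(X_0+X_N)\,dt\le4\,\YM_k(\N_0)+2C_rT .
\end{equation}
Given $x\in M$, take a Lipschitz function $0\le\eta\le1$ that equals $1$ on $B_r(x)$, vanishes outside $B_{2r}(x)$, and has $|\N\eta|\le1/r$. Since $\del_tF=-DG$,
\begin{equation}\label{eq:local}
\frac{d}{dt}\int_M\eta|F|^{k+2}=-(k+2)\big(G,D^*(\eta|F|^kF)\big).
\end{equation}
Here $p_0=2k+3$ and $p_1=(4k+6)/3$, so Young's inequality and \eqref{eq:X} give
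\[
\|D^*(\eta|F|^kF)\|_2^2\le C_r\int_M\big(|F|^{2k}|\N F|^2+|F|^{2k+2}\big)\le C_r'(1+X_0+X_N).
\]
Integrate \eqref{eq:local} over $[t_0,t_1]$, apply the Cauchy-Schwarz inequality and \eqref{eq:spacetime}, and take the supremum over $x$. The result is
\[
\omega_{t_1}(r)\le\epsilon+C\Big(\int_{t_0}^T\|G\|_2^2\,dt\Big)^{1/2},
\]
with $C$ independent of $t_0$ and $t_1$. By Lemma \ref{lem:energy} we can choose $t_0$ so late that the last term is less than $\epsilon$. Then $\omega_t(r)$, which is continuous and at most $\epsilon$ at $t_0$, never reaches $2\epsilon=\epsilon_*$ on $[t_0,T)$. This contradicts Theorem \ref{thm:crit} and proves \eqref{eq:alltimes}. Since $\omega_t(r)\le Cr^n\|F_t\|_\infty^{k+2}$ and $r$ is arbitrary, it follows that $\|F_t\|_\infty\to\infty$.

Now take any sequence of times increasing to $T$. By \eqref{eq:alltimes} there are a subsequence $t_i$ and points $x_i$ with $\int_{B_{1/i}(x_i)}|F_{t_i}|^{k+2}>\epsilon$, and we may assume $x_i\to x$. Each ball $B_r(x)$ contains $B_{1/i}(x_i)$ for large $i$. The functions $r\mapsto\int_{B_r(x)}|F_{t_i}|^{k+2}$ are monotone and, by Lemma \ref{lem:energy}, uniformly bounded. By Helly's selection theorem they converge pointwise along a further subsequence. This gives \eqref{eq:point}.

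Finally, if $J$ distinct points satisfy \eqref{eq:point} along one sequence, then taking disjoint balls about them gives $J\epsilon\le\sup_{t<T}\int_M|F_t|^{k+2}<\infty$.
\end{proof}

\begin{rmk}\label{rmk:k0}
For $k=0$ the right side of \eqref{eq:local} is bounded in absolute value by $C_r(\|G\|_2^2+\|G\|_2\|F\|_2)$, which is integrable on $[0,T)$. So $\int\eta|F|^2$ converges as $t\nearrow T$, and a point as in \eqref{eq:point} satisfies $\liminf_{t\nearrow T}\int_{B_r(x)}|F_t|^2\ge\epsilon$ for all $r>0$. For $k\ge1$ our bound on \eqref{eq:local} is lost once the curvature concentrates, and we do not know how to prevent the region of concentration from moving as $t\nearrow T$. Streets \cite{Streets} notes the same difficulty for the $L^2$ curvature flow.
\end{rmk}

\subsection{Extensions}\label{ss:ext}

We turn to the regularized flow. The convergence argument follows Simon \cite{Simon} and R\aa de \cite{Rade}.

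\begin{proof}[Proof of Theorem B]
After rescaling time, the energy is $\E=\YM_k+\rho^{-1}\YM_0$ if $k\ge1$, and $\E=\YM_0$ if $k=0$. For $k\ge1$ the term $D^*F$ is a $P_{2k+3}$. Thus $G=\Grad\E$ satisfies \eqref{eq:G}, and all of \S\ref{s:exist} applies, with constants depending on $\rho$.

\textbf{Uniform bounds.} Since $\E$ decreases, $\|F\|_2$ and $\|\N^kF\|_2$ are bounded independently of $t$, and hence so is $\|F\|_{k+2}$. As in the proof of (S), $\omega_t(r)\to0$ uniformly in $t$, and the flow exists for all time. For each $m$, Corollary \ref{cor:small} applies at all times with a suitable $r$. Lemma \ref{lem:interp} shows that $y=\|\N^mF\|_2^2$ is at most $\frac12X_N+C$, so $y'+y\le C$.

Consequently all $\N^mF$ and $\N^mG$ are bounded on $M\times[0,\infty)$. Apply Lemma \ref{lem:sob} to $\N^mG$, and then Lemma \ref{lem:interp} to $G$ with all exponents $2$ and $N$ large. This gives
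\begin{equation}\label{eq:Ginterp}
\|\N^mG\|_\infty\le C_{m,\delta}\|G\|_2^{1-\delta}\qquad(m\ge0,\ 0<\delta<1).
\end{equation}
Choose $t_i\to\infty$ along which $\|G\|_2\to0$. By Theorem \ref{thm:uhl} we may assume that $\sigma_i^*\N_{t_i}\to\N_\infty$ smoothly, for some gauge transformations $\sigma_i$. Then $\N_\infty$ is critical, and $e(t):=\E(\N_t)-\E(\N_\infty)$ decreases to $0$. We may assume $e>0$, since otherwise the flow is eventually constant.

\textbf{Gradient inequality.} Use $\N_\infty$ as the reference connection in \S\ref{ss:short}, and fix an integer $s>\frac n2+2k+2$. The left side of \eqref{eq:split} is the gradient of $\E(\N_\infty+a)+\frac12(\psi(a),D_\infty^*a)$. It is a polynomial map $H^s\to H^{s-2k-2}$ vanishing at $0$. Its derivative at $0$ is $\Lambda^{k+1}$ plus a compact operator, and so is Fredholm of index zero. When $D_\infty^*a=0$ the added term and its gradient vanish. For such $a$, small in $H^s$, Theorem \ref{thm:LS} therefore gives
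\begin{equation}\label{eq:LS}
|\E(\N_\infty+a)-\E(\N_\infty)|^\theta\le C\|G(\N_\infty+a)\|_{H^{s-2k-2}}
\end{equation}
with a fixed $\theta<1$.

The operator $D_\infty^*D_\infty$ is invertible on the orthogonal complement of its kernel in the sections of $\Ad E$. By the implicit function theorem, every connection $H^s$-close to $\N_\infty$ can be made to satisfy $D_\infty^*a=0$ by a gauge transformation $H^{s+1}$-close to $\Id$. This changes the right side of \eqref{eq:LS} by a bounded factor. Hence \eqref{eq:LS} holds on a small $C^s$ ball $U$ about $\N_\infty$.

\textbf{Convergence.} Fix $\delta$ with $\mu:=\theta(1+\delta)/(1-\delta)<1$. While the solution $\sigma_i^*\N_t$ lies in $U$, we have $\|G\|_{C^s}\le C\sum_{m\le s}\|\N^mG\|_\infty$, as in the proof of Lemma \ref{lem:limit}. So \eqref{eq:Ginterp} and \eqref{eq:LS} give $e^\mu\le C\|G\|_2^{1+\delta}$. Since $e'=-\|G\|_2^2$,
\[
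\|\del_t\sigma_i^*\N_t\|_{C^s}\le C\|G\|_2^{1-\delta}\le-C'\tfrac{d}{dt}e^{1-\mu}.
\]
Thus, after time $t_i$, the solution travels a distance at most $C'e(t_i)^{1-\mu}$ while it stays in $U$. For large $i$ it therefore never leaves $U$, and $\int_{t_i}^\infty\|G\|_2^{1-\delta}\,dt<\infty$. By \eqref{eq:Ginterp} and Lemma \ref{lem:limit}, $\N_t$ converges smoothly. The limit is critical because $\|G\|_2\to0$ along $t_i$.
\end{proof}

\section{Appendix}
\subsection{Analytic background}\label{ss:analysis}

Here $S$ is a smooth tensor with values in $\Ad E$. The first lemma and its proof follow Hamilton \cite[\S12]{Ham}.

\begin{lemma}\label{lem:interp}
Let $p_0,\dots,p_N\in[2,\infty)$, with $1/p_i$ affine in $i$. For $0<i<N$ and $\delta>0$,
\[
\|\N^iS\|_{p_i}\le C\|S\|_{p_0}^{1-i/N}\|\N^NS\|_{p_N}^{i/N},\qquad
\|\N^iS\|_{p_i}^{p_i}\le\delta\|\N^NS\|_{p_N}^{p_N}+C_\delta\|S\|_{p_0}^{p_0}.
\]
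\end{lemma}

\begin{proof}
Put $x_i=\|\N^iS\|_{p_i}$. Integrate by parts and use H\"older's inequality, noting that $1/p_{i-1}+1/p_{i+1}=2/p_i$:
\[
x_i^{p_i}=\big(\N^{i-1}S,\N^*(|\N^iS|^{p_i-2}\N^iS)\big)\le C\int_M|\N^{i-1}S||\N^iS|^{p_i-2}|\N^{i+1}S|\le Cx_{i-1}x_i^{p_i-2}x_{i+1}.
\]
So $x_i^2\le Cx_{i-1}x_{i+1}$. If some $x_j$ vanishes, then $x_1,\dots,x_{N-1}$ all vanish. Otherwise $\log x_i+\frac12i^2\log C$ is convex in $i$, which gives the first inequality. Raised to the power $p_i$, it reads $x_i^{p_i}\le C(x_0^{p_0})^{1-\lambda}(x_N^{p_N})^\lambda$ with $\lambda=ip_i/(Np_N)\in(0,1)$. Young's inequality gives the second.
\end{proof}

\begin{lemma}\label{lem:sob}
Let $1\le p\le q\le\infty$ and $\frac1p-\frac1q\le\frac jn$, with strict inequality if $q=\infty$. Then $\|S\|_q\le C\sum_{i\le j}\|\N^iS\|_p$.
\end{lemma}

\begin{proof}
For $j=1$ this is the Sobolev inequality for functions on $M$ \cite[Chapter 2]{Aubin}, applied to $|S|$, since $|\N|S||\le|\N S|$ almost everywhere. In general, pass from $1/q$ to $1/p$ in $j$ equal steps.
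\end{proof}

\subsection{Results quoted for Theorem B}

\begin{thm}[Uhlenbeck \cite{Uhl}; see also {\cite[\S\S2.3, 4.4]{DK}}]\label{thm:uhl}
Suppose that, for every $m$, the norms $\|\N^mF\|_\infty$ are bounded along a sequence of connections on $E$. Then a subsequence converges in $C^\infty$ after gauge transformations.
\end{thm}

\begin{thm}[\L ojasiewicz-Simon inequality, {\cite[Theorem 2]{FM}} for Sobolev spaces]\label{thm:LS}
Let $s\ge s'\ge0$. Let $f\colon H^s\to\mathbb R$ be $C^2$, with real analytic $L^2$ gradient $\mathcal M\colon H^s\to H^{s'}$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0)$ is Fredholm of index zero. Then there are $\theta\in[\frac12,1)$ and $C$ such that $|f(a)-f(0)|^\theta\le C\|\mathcal M(a)\|_{H^{s'}}$ for all $a$ near $0$ in $H^s$.
\end{thm}

\end{document}
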